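\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\bf\large Nonexistence of periodic electroweak vortices at resonance}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the system
$$
\left\{\begin{array}{l}
-\Delta u=4g^2e^u+g^2e^v-4\pi\sum_{j=1}^N\delta_{p_j},\\[1mm]
\phantom{-}\Delta v=2g^2e^u+\frac{g^2}{2\cos^2\theta}(e^v-\varphi_0^2)
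\end{array}\right.\leqno(E)
$$
on a flat torus $\Omega$. Its solutions are the Ambj{\o}rn--Olesen vortex lattices of the electroweak theory. Set $\lambda=(4\pi N-g^2\varphi_0^2|\Omega|)/\sin^2\theta$.

Spruck and Yang showed in 1992 that the condition $0<\lambda<4\pi N$ is necessary for existence, and sufficient if $N\le2$. Later works proved that it is sufficient whenever $\lambda\notin8\pi\N$. We show that it fails to be sufficient at every one of the remaining values. For any angle $\theta$, any shape of the torus, any $k\ge1$ and all large $N$, there is a nonempty open set of vortex configurations for which $(E)$ has no solution with $\lambda=8\pi k$. On a square torus this happens as soon as the vortices are clustered. The proof freezes the $W$ field, which leaves an equation with an increasing nonlinearity, and uses a quantization estimate with a quadratic error.
\end{abstract}

\noindent{\bf Keywords}: Electroweak theory; Periodic vortices; Nonexistence.

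\noindent{\small{\bf MSC2020}: 35J47, 35B44, 35A01, 81T13.}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a flat two-dimensional torus, and let $p_1,\dots,p_N\in\Omega$, with repetitions allowed. We are concerned with the solvability of
\begin{equation}\label{E}
\left\{\begin{array}{l}
\displaystyle-\Delta u=4g^2e^u+g^2e^v-4\pi\sum_{j=1}^N\delta_{p_j},\\[3mm]
\displaystyle\phantom{-}\Delta v=2g^2e^u+\frac{g^2}{2\cos^2\theta}(e^v-\varphi_0^2)
\end{array}\right.\qquad\text{in }\Omega,
\end{equation}
where $g,\varphi_0>0$ and $\theta\in(0,\pi/2)$ are given.

\begin{definition}
A solution of (\ref{E}) is a pair $(u,v)$ with $u,v,e^u,e^v\in L^1(\Omega)$ which satisfies (\ref{E}) in the sense of distributions.
\end{definition}

Integrating both equations shows that $\int_\Omega4g^2e^u=\lambda$ and $\int_\Omega g^2e^v=4\pi N-\lambda$, where
\begin{equation}\label{lam}
\lambda=\frac{4\pi N-g^2\varphi_0^2|\Omega|}{\sin^2\theta}.
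\end{equation}
Hence a solution can exist only if
\begin{equation}\label{nec}
0<\lambda<4\pi N,\qquad\text{that is,}\qquad g^2\varphi_0^2<\frac{4\pi N}{|\Omega|}<\frac{g^2\varphi_0^2}{\cos^2\theta}.
\end{equation}
We call $\lambda$ {\it resonant} if $\lambda\in8\pi\N=\{8\pi,16\pi,\dots\}$.

\subsection{Physical model and related equations}

In a strong magnetic field the vacuum of the Weinberg--Salam theory is unstable, and the $W$ bosons condense into a lattice of vortices. Ambj{\o}rn and Olesen \cite{AO1,AO2} found that when the Higgs and $Z$ masses are equal, such lattices are described in the unitary gauge by the self-dual equations
$$
(D_1+iD_2)W=0,\qquad P_{12}=\frac{g\varphi_0^2}{2\sin\theta}+2g\sin\theta\,|W|^2,
$$
$$
Z_{12}=\frac{g(\varphi^2-\varphi_0^2)}{2\cos\theta}+2g\cos\theta\,|W|^2,\qquad Z_j=-\frac{2\cos\theta}{g}\,\epsilon_{jl}\,\partial_l\ln\varphi.
$$
Here $P$ is the electromagnetic potential, $Z$ is the neutral field, $\varphi$ is the Higgs field, $\theta$ is the Weinberg angle, and $D_j=\partial_j-ig(P_j\sin\theta+Z_j\cos\theta)$. Under 't~Hooft periodic boundary conditions, $u=\ln|W|^2$ and $v=\ln\varphi^2$ solve (\ref{E}), and the $p_j$ are the zeros of $W$. We refer to the books \cite{T,Y} for the derivation.

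Spruck and Yang \cite{SY} proved existence for $\lambda<8\pi$. Thus (\ref{nec}) is necessary and sufficient when $N\le2$, and their work raised the question whether the same is true for all $N$. Bartolucci and Tarantello \cite{BT} covered the range $8\pi<\lambda<16\pi$. Bartolucci and De Marchis \cite{BD} treated all nonresonant values; see also Chen and Lin \cite{CL2} for an approach by degree theory. These results may be summarized as follows.

\begin{teo}\label{known}{\rm\cite{SY,BT,BD}}
If (\ref{nec}) holds and $\lambda\notin8\pi\N$, then (\ref{E}) has a solution for every choice of $p_1,\dots,p_N$.
\end{teo}

Compactness may be lost at the resonant values. To our knowledge it has remained open whether excluding them is necessary, and no example of nonexistence under (\ref{nec}) was known.

Two scalar equations point in opposite directions. If $e^v$ is replaced by a positive constant in the first equation of (\ref{E}), one gets a mean field equation. There the mass of a bubble of width $\eps$ differs from $8\pi$ by a term of order $\eps^2|\ln\eps|$ with a definite sign \cite{CL1}, and such a sign gives a priori bounds at resonance. If $e^v$ is replaced by $0$, one gets the singular Liouville equation, which can be unsolvable on rectangular tori \cite{LW,ZCL}. That case corresponds to the endpoint $\lambda=4\pi N$, which (\ref{nec}) excludes.

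\subsection{Main results}

Fix $g,\varphi_0,\theta$ and a flat torus $\T$ of area one. Given $N$ and $\lambda\in(0,4\pi N)$, exactly one dilate $\Omega=L\T$ satisfies (\ref{lam}). For ${\bf p}=(p_1,\dots,p_N)\in\T^N$, we denote by $(E_{\lambda,\bf p})$ the system (\ref{E}) on this dilate, with vortices at $Lp_1,\dots,Lp_N$.

Our first result answers the question above in the negative, at every resonant value.

\begin{teo}\label{main}
For every $\theta\in(0,\pi/2)$, every $\T$ and every integer $k\ge1$, there is $N_0>2k$ such that the following holds for all $N\ge N_0$.\smallskip

\noindent$(i)$ For all $\bf p$ in a nonempty open subset of $\T^N$, problem $(E_{8\pi k,\bf p})$ has no solution.\smallskip

\noindent$(ii)$ For some ${\bf p}\in\T^N$, problem $(E_{8\pi k,\bf p})$ has a solution.
\end{teo}

Since the set in $(i)$ is open, it contains configurations of $N$ simple vortices. Part $(ii)$ is an easy consequence of \cite{SY}. We include it because it shows that, at resonance, no condition on $N$ and $|\Omega|$ alone can characterize solvability. Combining $(i)$ with Theorem \ref{known}, we obtain the exact set of values of $\lambda$ for which the vortices can be prescribed freely.

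\begin{corollary}\label{cor}
Let $\lambda>0$. Problem $(E_{\lambda,\bf p})$ is solvable for all $N>\lambda/4\pi$ and all ${\bf p}\in\T^N$ if and only if $\lambda\notin8\pi\N$.
\end{corollary}

On the square torus the obstruction has a simple description.

\begin{teo}\label{square}
Let $\T=\R^2/\Z^2$, $\theta\in(0,\pi/2)$ and $k\ge1$. There are $N_0$ and $\rho>0$ such that $(E_{8\pi k,\bf p})$ has no solution whenever $N\ge N_0$ and $p_1,\dots,p_N$ lie in a disc of radius $\rho$.
\end{teo}

Both theorems follow from a general criterion. Let $G_\T$ be the Green function of $\T$, so that $-\Delta G_\T=\delta_0-1$. For a probability measure $\nu$ on $\T$, set $\Psi_\nu=-4\pi G_\T*\nu$. We say that $\nu$ is {\it focusing} if
\begin{equation}\label{foc}
0\notin\operatorname{supp}\nu,\qquad\Psi_\nu<\Psi_\nu(0)\ \text{ in }\T\setminus\{0\},\qquad D^2\Psi_\nu(0)=-2\pi I.
\end{equation}
Since $\Delta\Psi_\nu=-4\pi$ near $0$, the last condition only says that the Hessian is isotropic.

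\begin{teo}\label{gen}
Let $\theta\in(0,\pi/2)$ and $k\ge1$. Let $\nu$ be focusing, and let $F\subset\T\setminus\{0\}$ be compact. There are $N_0$ and a weak$^*$ neighbourhood $\mathcal U$ of $\nu$ such that $(E_{8\pi k,\bf p})$ has no solution if
$$
N\ge N_0,\qquad p_1,\dots,p_N\in F,\qquad\frac1N\sum_{j=1}^N\delta_{p_j}\in\mathcal U.
$$
\end{teo}

Table \ref{tab} collects what is now known. Our $N_0$ comes from a compactness argument and is not explicit. In particular, we do not decide whether nonexistence already occurs for $N=3$.

\begin{table}[ht]
\centering\small
\caption{Solvability of (\ref{E}) under condition (\ref{nec})}\label{tab}\smallskip
\begin{tabular}{|c|c|c|c|}\hline
$\lambda$ & vortices & solution & reference\\\hline
not resonant & arbitrary & exists & Theorem \ref{known}\\\hline
resonant & a subgroup of $\T$ of order $N$ & exists & Section \ref{s6}\\\hline
resonant & $N$ large, near a focusing measure & none & Theorem \ref{gen}\\\hline
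\end{tabular}
\end{table}

System (\ref{E}) has no comparison principle. A first step around this is a freezing device like that used by Chen, Hajaiej and V\'eron \cite{CHV} for the gravitational gauged $O(3)$ sigma model. One freezes part of the unknown so that the remaining equation has an increasing nonlinearity, controls that equation by Newtonian potentials, and keeps track of the flux. In \cite{CHV} the gravitational factor is frozen, and solutions are built by monotone iteration. Here we freeze $|W|^2$, and we use the resulting monotonicity to compare a solution with its reflections. No theorem of \cite{CHV} is needed.

For large $N$, focusing vortices create a weight with a single Gaussian peak. We show that the mass of the condensate near this peak lies strictly between $0$ and $8\pi$. The mass elsewhere is a multiple of $8\pi$, up to an error which is too small to make up the difference. The error is so small because the Higgs field vanishes where $W$ concentrates, which removes the logarithm found in \cite{CL1}. A related sign condition at the order $\eps^2$ was introduced for the scalar equation by Chang, Chen and Lin \cite{CCL}.

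Section 2 contains the decomposition of solutions and the study of the frozen equation. Section 3 bounds the mass of entire solutions, and Section 4 proves the quantization estimate. In Section 5 we let $N$ tend to infinity. The theorems are proved in Section 6.

\section{Preliminary}

We write $D_r(x)$ for an open disc, $D_r=D_r(0)$, and $\Gamma(x)=-\frac1{2\pi}\ln|x|$. On a torus, $|x-y|$ is the distance from $x$ to $y$. We also use the complex coordinate $z=x_1+ix_2$ and the operator $\partial=\frac12(\partial_1-i\partial_2)$.

\subsection{Regularity and decomposition}

Let $(u,v)$ be a solution. In a disc, let $h$ be the monic polynomial whose roots are the vortices in that disc. The functions $u-\ln|h|^2$ and $v$ have integrable Laplacians. By \cite[Corollary 1]{BM} their exponentials belong to $L^q_{loc}$ for all $q<\infty$. Elliptic regularity then shows that both functions are smooth.

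Multiply all lengths by $g\varphi_0$, and set
$$
a=\cos^2\theta,\qquad A=4e^u/\varphi_0^2,\qquad B=e^v/\varphi_0^2.
$$
From now on $\Omega=L\T$ denotes the rescaled torus. The system becomes
\begin{equation}\label{S}
-\Delta\ln A=A+B-4\pi\sum_j\delta_{p_j},\qquad\Delta\ln B=\frac A2+\frac{B-1}{2a},
\end{equation}
and
\begin{equation}\label{flux}
L^2=4\pi N-(1-a)\lambda,\qquad\int_\Omega A=\lambda,\qquad\int_\Omega(1-B)=a\lambda.
\end{equation}

For frozen $A$, the function $w=-\ln B$ solves an equation with an increasing nonlinearity:
\begin{equation}\label{w}
-\Delta w+f(w)=\tfrac12A,\qquad f(w)=\frac{1-e^{-w}}{2a}.
\end{equation}
At a minimum point of $w$ we have $f(w)\ge0$. Hence
$$w\ge0,\qquad0<B\le1,\qquad0\le f(w)\le\frac1{2a}.$$

As in \cite{SY}, we introduce $\eta=\ln(AB^2)$, so that $A=e^{\eta+2w}\ge e^\eta$. It satisfies
\begin{equation}\label{eta}
\Delta\eta=-1-2(1-a)f(w)+4\pi\sum_j\delta_{p_j}.
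\end{equation}
Let $G(x)=G_\T(x/L)$ be the Green function of $\Omega$. Up to additive constants,
\begin{equation}\label{dec}
\eta=\psi+\chi,\qquad\psi=-4\pi\sum_jG(\cdot-p_j),\qquad\chi=2(1-a)\,G*f(w),
\end{equation}
and $w=G*(\frac12A-f(w))$. By scaling,
\begin{equation}\label{green}
|\nabla G(x)|\le C/|x|\ \text{ in }\Omega,\qquad\nabla G-\nabla\Gamma=O(1/L)\ \text{ on bounded sets},
\end{equation}
with $C$ depending only on $\T$.

\subsection{Basic estimates}

In the next lemma $\lambda$ is fixed and $L$ is large. The constants depend on $a,\T,\lambda$, but not on $L$, $N$ or the vortices.

\begin{lemma}\label{basic}
Every solution of (\ref{S}) has the following properties.\smallskip

\noindent$(i)$ $|\nabla\chi|\le C$, and $|\nabla w(x)|\le C+C\int_\Omega|x-y|^{-1}A(y)\,dy$.\smallskip

\noindent$(ii)$ For every $x\in\Omega$ we have $\|w\|_{W^{1,1}(D_1(x))}\le C$ and
\begin{equation}\label{pot}
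\Big|w(x)-\frac1{4\pi}\int_{D_1(x)}\ln\frac1{|x-y|}\,A(y)\,dy\Big|\le C.
\end{equation}

\noindent$(iii)$ If $e^\eta\le K$ in $\Omega$, $r\le\frac14$ and $\int_{D_{3r}(x_0)}A\le\pi$, then $w(x_0)\le C(r,K)$.
\end{lemma}

\noindent{\bf Proof.} The function $f(w)$ is bounded in $L^1\cap L^\infty$, so $(i)$ follows from (\ref{green}).

By $(i)$, $\int_{D_R(x)}|\nabla w|\le C_R$. By (\ref{flux}), the set $\{w>1\}$ has bounded area. For a fixed large $R$, the function $(w-1)^+$ therefore vanishes on half of $D_R(x)$, and the Poincar\'e inequality gives $\int_{D_R(x)}w\le C$. Now $w-\frac12\Gamma*(A{\bf1}_{D_1(x)})$ is bounded in $L^1(D_1(x))$, and its Laplacian there is the bounded function $f(w)$. It is thus bounded at the centre, which is (\ref{pot}).

For $(iii)$ we argue as in \cite{BM}. Put $m=\int_{D_{3r}(x_0)}A\le\pi$. For $x\in D_{2r}(x_0)$, (\ref{pot}) and Jensen's inequality give
$$
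e^{4w(x)}\le C_r\exp\Big(\frac1\pi\int_{D_{3r}(x_0)}\ln\frac2{|x-y|}\,A(y)\,dy\Big)\le C_r\int_{D_{3r}(x_0)}\frac2{|x-y|}\,\frac{A(y)}m\,dy.
$$
So $A=e^{\eta+2w}$ is bounded in $L^2(D_{2r}(x_0))$, and (\ref{pot}) bounds $w(x_0)$.\qed

We shall also use the following result. It combines Brezis and Merle \cite[Theorem 3]{BM} with Li \cite[Theorem 0.3]{Li}.

\begin{teo}\label{BML}
Let $-\Delta v_n=V_ne^{v_n}$ in a closed disc $\overline D$ with centre $q$, where $C^{-1}\le V_n\le C$, $|\nabla V_n|\le C$ and $\int_De^{v_n}\le C$. Assume that $\max v_n\to\infty$, that $v_n$ is bounded above on compact subsets of $\overline D\setminus\{q\}$, and that its oscillation on $\partial D$ is bounded. Then, along a subsequence, $V_ne^{v_n}\rightharpoonup8\pi\delta_q$. Moreover, if $q_n$ is a maximum point of $v_n$ and $\rho_n=e^{-v_n(q_n)/2}$, then
$$v_n(x)-\ln\frac{\rho_n^2}{(\rho_n+|x-q_n|)^4}$$
is bounded on compact subsets of $D$.
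\end{teo}

\subsection{The related problem with increasing nonlinearity}

For a finite measure $\mu\ge0$ on $\R^2$, consider the frozen problem
\begin{equation}\label{frozen}
-\Delta w+f(w)=\tfrac12\mu\ \text{ in }\R^2,\qquad w\ge0,\qquad w(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
It has at most one solution. Indeed, the difference of two solutions has a bounded Laplacian and is therefore continuous. It is subharmonic where it is positive, and it tends to $0$ at infinity. In particular, $w$ is radial if $\mu$ is radial.

The measures we meet will have Gaussian decay. When (\ref{frozen}) has a solution $w$, we set
$$U[\mu]=(1-a)\,\Gamma*\mu+2a\,w.$$
For a unit vector $e$ and $t\in\R$, let $H_t=\{x\cdot e>t\}$. Let $x^t$ be the reflection of $x$ in $\partial H_t$, and write $\phi^t(x)=\phi(x^t)$. Note that
\begin{equation}\label{refl}
|x|^2-|x^t|^2=4t\,(x\cdot e-t).
\end{equation}

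\begin{lemma}\label{comp}
Assume that (\ref{frozen}) has a solution.\smallskip

\noindent$(i)$ Let $\mu=A\,dx$ with $A\in C^1(\R^2)$ and $A\le Ce^{-c|x|^2}$, and let $Z=(A-A^t)^+{\bf1}_{H_t}$. Then, with an absolute constant $C_0$,
$$
U[\mu]-U[\mu]^t\le C_0\big(\|Z\|_{L^1}+\|Z\|_{L^\infty}\big)(x\cdot e-t)\quad\text{in }H_t.
$$

\noindent$(ii)$ If $\mu$ is a finite sum of point masses and $\mu(H_t)=0$, then $U[\mu]\le U[\mu]^t$ in $H_t$.
\end{lemma}

\noindent{\bf Proof.} $(i)$ Let $P=\Gamma*Z-(\Gamma*Z)^t$. This is the Green potential of $Z$ in $H_t$, and
$$0\le P\le2\|\nabla\Gamma*Z\|_{L^\infty}(x\cdot e-t)\le C_0\big(\|Z\|_{L^1}+\|Z\|_{L^\infty}\big)(x\cdot e-t).$$
The function $\Gamma*A-(\Gamma*A)^t$ is the Green potential of $A-A^t$ in $H_t$, so it is at most $P$.

Next let $y=w-w^t-\frac12P$ in $H_t$. Where $y>0$ we have $w>w^t$, and therefore
$$-\Delta y=\tfrac12(A-A^t-Z)-\big(f(w)-f(w^t)\big)\le0.$$
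Also $y=0$ on $\partial H_t$, and $\limsup y\le0$ at infinity. Hence $y\le0$. Adding the two bounds gives $U[\mu]-U[\mu]^t\le(1-a)P+aP=P$.

$(ii)$ Clearly $\Gamma*\mu\le(\Gamma*\mu)^t$ in $H_t$. Since $w-\frac12\Gamma*\mu$ is continuous, the function $y=w-w^t$ satisfies $\limsup y\le0$ on $\partial H_t$. The same holds at infinity. As before, $y$ is subharmonic where it is positive, so $y\le0$.\qed

\section{Entire solutions}

The next proposition concerns the problem which arises near the peak of the weight. Its first step is the method of moving planes \cite{GNN}, in an integral form in the spirit of \cite{CLO}.

\begin{proposition}\label{plane}
Let $A\in C^1(\R^2)$ satisfy $0<A\le Ce^{-c|x|^2}$. Assume that (\ref{frozen}) has a solution for $\mu=A\,dx$, and that
\begin{equation}\label{fix}
\ln A=-\tfrac14|x|^2+U[\mu]+{\rm const}.
\end{equation}
Then $A$ is radial and $\int_{\R^2}A<8\pi$.
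\end{proposition}

\noindent{\bf Proof.} {\it Step 1: symmetry.} Fix $e$. For $t>0$ let $Z_t=(A-A^t)^+{\bf1}_{H_t}$ and $\omega(t)=\|Z_t\|_{L^1}+\|Z_t\|_{L^\infty}$. The function $\omega$ is continuous and bounded. By (\ref{refl}), (\ref{fix}) and Lemma \ref{comp},
$$\ln A-\ln A^t\le\big(C_0\,\omega(t)-t\big)(x\cdot e-t)\quad\text{in }H_t.$$
Therefore $\{t>0:\omega(t)=0\}=\{t>0:C_0\,\omega(t)<t\}$. This set is both closed and open in $(0,\infty)$, and it contains all large $t$. So it equals $(0,\infty)$. Letting $t\to0$ and varying $e$, we find that $A$ is radial.\smallskip

\noindent{\it Step 2: the mass.} The function $B=e^{-w}$ is now radial too. By (\ref{frozen}) and (\ref{fix}), $-\Delta\ln A=A+B$. Put $m(r)=\int_{D_r}A$ and $\beta(r)=\int_{D_r}B$. Then $2\pi r(\ln A)'=-m-\beta$, and so
$$(2\pi r^2A)'=m'\Big(2-\frac{m+\beta}{2\pi}\Big).$$
Integration over $(0,\infty)$ gives
$$2m(\infty)-\frac{m(\infty)^2}{4\pi}=\frac1{2\pi}\int_0^\infty\beta\,m'\,dr>0.$$
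Hence $m(\infty)<8\pi$.\qed

\section{Quantization}

The following estimate is the main new tool. It does not depend on the number or the positions of the vortices in the disc, nor on the number of bubbles.

\begin{proposition}\label{quant}
There are $r_*>0$ and $C$, depending only on $a$, with the following property. If $(A,B)$ solves (\ref{S}) near a closed disc $\overline D$ of radius $r\le r_*$, and $B\le1$, then
$$\dist\Big(\int_DA,\ 8\pi\Z\Big)\le C\max_{\partial D}A.$$
\end{proposition}

\noindent{\bf Proof.} We may assume that $D$ is centred at $0$. Let $\eps^2=\max_{\partial D}A$. We may also assume that $\eps$ is small, since the left-hand side is at most $4\pi$.\smallskip

\noindent{\it Step 1: an $SU(2)$ connection.} We rebuild the non-Abelian gauge field of the model. Near $\overline D$ write $A=|h|^2e^{u_0}$, where $h$ is a polynomial, $u_0$ is smooth and $\Delta u_0=-A-B$. Let $W=he^{u_0/2}/\sqrt8$. On $\overline D\times\mathbb C^2$ define $\nabla=d+\mathcal A$ by
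$$
\mathcal A=\begin{pmatrix}-\frac14\partial u_0&0\\W&\frac14\partial u_0\end{pmatrix}dz+\begin{pmatrix}\frac14\bar\partial u_0&-\overline W\\0&-\frac14\bar\partial u_0\end{pmatrix}d\bar z.
$$
Let $n$ be the constant unit section $(1,0)^{\rm T}$, and let $\Theta=n^*\nabla n$, which is a purely imaginary one-form. We have $\bar\partial W=\frac12W\bar\partial u_0$ and $|W|^2=A/8$. A direct computation then gives, with $dx=dx_1\wedge dx_2$,
\begin{gather}
\mathcal F:=d\mathcal A+\mathcal A\wedge\mathcal A=\tfrac i4B\,(2nn^*-I)\,dx,\qquad d\Theta=\tfrac i4(A+B)\,dx,\label{curv}\\
\nabla n=\Theta n+\Pi,\quad|\Pi|\le\sqrt A,\qquad\nabla_{\bar z}\big(e^{-u_0/4}n\big)=0.\label{hol}
\end{gather}
These relations hold in every unitary gauge.

By (\ref{eta}), the function $\eta_0=u_0+2\ln B$ satisfies $|\Delta\eta_0|\le1/a$. Hence $\eta_0=\eta_1+\operatorname{Re}H$, with $H$ holomorphic in $D$ and smooth in $\overline D$, and with $|\eta_1|\le Cr^2$. The section $\phi=e^{(H-u_0)/4}n$ therefore satisfies
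\begin{equation}\label{phi}
\nabla_{\bar z}\phi=0,\qquad C^{-1}B\le|\phi|^2\le CB\le C.
\end{equation}

\noindent{\it Step 2: the connection is almost diagonal.} We pass to the radial gauge (see \cite{U}), which is obtained by parallel transport along the rays from $0$. In this gauge
$$\mathcal A_j(x)=\sum_l\int_0^1t\,x_l\,\mathcal F_{lj}(tx)\,dt.$$
The section $n=(n_1,n_2)^{\rm T}$ is no longer constant. After a constant rotation in $SU(2)$, we may assume that $n_2$ vanishes at some point of $\partial D$. Write
$$\mathcal A=\begin{pmatrix}i\sigma&-\bar\tau\\\tau&-i\sigma\end{pmatrix},\qquad\alpha=\max_{\overline D}|\tau|,$$
where $\sigma$ is a real one-form. By (\ref{curv}) and (\ref{phi}),
\begin{equation}\label{q1}
|\sigma|\le Cr,\qquad\alpha\le Cr\max_{\overline D}B|n_2|\le Cr\max_{\overline D}|\phi_2|.
\end{equation}

By (\ref{hol}), $dn_2=(\Theta+i\sigma)n_2-\tau n_1+\Pi_2$. The form $\Theta+i\sigma$ is imaginary, so $|n_2|$ has Lipschitz constant at most $\alpha+\eps$ along $\partial D$. Thus
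\begin{equation}\label{q2}
|n_2|\le Cr(\alpha+\eps)\quad\text{on }\partial D.
\end{equation}

By (\ref{phi}), $|\bar\partial\phi_2|\le C\alpha+Cr|\phi_2|$. The Cauchy transform of ${\bf1}_D\bar\partial\phi_2$ is bounded by $Cr\max|\bar\partial\phi_2|$, and it differs from $\phi_2$ by a holomorphic function. The maximum principle and (\ref{q2}) give
$$\max_{\overline D}|\phi_2|\le Cr(\alpha+\eps)+Cr^2\max_{\overline D}|\phi_2|.$$
We combine this with (\ref{q1}). If $r_*$ is small enough, we obtain
\begin{equation}\label{q3}
\alpha\le C\eps,\qquad B|n_2|^2\le C\eps^2\ \text{ in }D,\qquad|n_2|\le C\eps\ \text{ on }\partial D.
\end{equation}

\noindent{\it Step 3: the flux.} On $\partial D$ we have $n_1\ne0$, so we can write
$$n=e^{i\vartheta}(1+|\zeta|^2)^{-1/2}(1,\zeta)^{\rm T},\qquad\zeta=n_2/n_1=O(\eps).$$
Moreover, $n_1^2\,d\zeta=\det(n,dn)=\det(n,\Pi)-\det(n,\mathcal An)=O(\eps)$ by (\ref{q3}). Hence, on $\partial D$,
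$$
\Theta=n^*dn+n^*\mathcal An=i\,d\vartheta+i\,\frac{\operatorname{Im}(\bar\zeta\,d\zeta)}{1+|\zeta|^2}+i\sigma+O(\eps^2)=i\,d\vartheta+i\sigma+O(\eps^2).
$$
By (\ref{curv}) and Stokes' formula, there is an integer $j$ such that
$$\tfrac14\int_D(A+B)=2\pi j+\int_Dd\sigma+O(\eps^2).$$
The upper left entry of $\mathcal F$ in (\ref{curv}) reads
$$i\,d\sigma-\bar\tau\wedge\tau=\tfrac i4B\,(1-2|n_2|^2)\,dx.$$
Together with (\ref{q3}), this gives $\int_Dd\sigma=\frac14\int_DB+O(\eps^2)$. Therefore $\int_DA=8\pi j+O(\eps^2)$.\qed

\section{Large numbers of vortices}

Throughout this section $\nu$, $F$ and $k$ are as in Theorem \ref{gen}. We assume that $(A_n,B_n)$ solves (\ref{S}) on $\Omega_n=L_n\T$, with $\lambda=8\pi k$ and with vortices at the points $L_np_{j,n}$, where
\begin{equation}\label{seq}
N_n\to\infty,\qquad p_{j,n}\in F,\qquad\nu_n:=\frac1{N_n}\sum_j\delta_{p_{j,n}}\rightharpoonup\nu.
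\end{equation}
We pass to subsequences freely, and all constants are independent of $n$. For large $n$, a bounded subset of $\R^2$ is identified with a subset of $\Omega_n$.

\subsection{The limit problem}

\begin{lemma}\label{peak}
The origin of $\Omega_n$ can be chosen so that its distance to the vortices tends to infinity and the following holds. Normalize $\psi_n(0)=\chi_n(0)=0$, and set $\eps_n^2=e^{\eta_n(0)}$. Then $\psi_n\to-\frac14|x|^2$ in $C^2_{loc}(\R^2)$, the sequence $\eps_n$ is bounded, and
\begin{equation}\label{gauss}
e^{\eta_n}\le C\eps_n^2e^{-c|x|^2}\ \text{ in }\Omega_n,\qquad e^{\eta_n}\ge c_R\,\eps_n^2\ \text{ in }D_R\ \text{ for each $R$ and large $n$}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Since $0\notin F$, we have $\Psi_{\nu_n}\to\Psi_\nu$ in $C^3$ near $0$. Since $G_\T$ is lower semicontinuous, $\limsup\Psi_{\nu_n}(y_n)\le\Psi_\nu(y)$ whenever $y_n\to y$ in $\T$. By (\ref{foc}), $\Psi_{\nu_n}$ therefore attains its maximum at a point $o_n\to0$, and
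$$\Psi_{\nu_n}(y)\le\Psi_{\nu_n}(o_n)-c|y-o_n|^2\quad\text{in }\T$$
for large $n$. Take $L_no_n$ as the origin. Then
$$\psi_n(x)=N_n\big(\Psi_{\nu_n}(o_n+x/L_n)-\Psi_{\nu_n}(o_n)\big),$$
and $N_n/L_n^2\to1/4\pi$ by (\ref{flux}). This gives the convergence of $\psi_n$, and the bound $\psi_n\le-c|x|^2$ in $\Omega_n$.

Lemma \ref{basic} gives $|\chi_n(x)|\le C|x|$, and (\ref{gauss}) follows from (\ref{dec}). Finally, $c_1\eps_n^2\,|D_1|\le\int_{D_1}A_n\le8\pi k$.\qed

We now discard the bubbles that are far from the peak.

\begin{lemma}\label{split}
There are a finite set $S\subset\R^2$, and sets $E_n\subset\Omega_n$ with $\dist(0,E_n)\to\infty$, such that the following holds. Both $S$ and $E_n$ may be empty.\smallskip

\noindent$(i)$ For each $s>0$ and large $n$, we have $w_n\le C_s$ and $A_n\le C_s\eps_n^2e^{-c|x|^2}$ outside $E_n\cup\bigcup_{q\in S}D_s(q)$.\smallskip

\noindent$(ii)$ For each $q\in S$ and $s>0$, $\sup_{D_s(q)}A_n\to\infty$.\smallskip

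\noindent$(iii)$ The remaining mass $\mathcal M_n=\int_{\Omega_n\setminus E_n}A_n$ satisfies
\begin{equation}\label{Q}
\dist(\mathcal M_n,8\pi\Z)=o(\eps_n^2).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Suppose that $w_n(x_n)\to\infty$. By Lemma \ref{basic}$(iii)$ and (\ref{gauss}), for each $s>0$ we then have $\int_{D_s(x_n)}A_n>\pi$ for large $n$. So there are at most $8k$ such sequences whose mutual distances are bounded away from $0$.

Adding sequences one at a time, and extracting subsequences, we reach a family $x_n^1,\dots,x_n^I$ of this kind which cannot be enlarged. This means that $w_n\le C_s$ outside $\bigcup_iD_s(x_n^i)$ for every $s>0$. We may assume that each $x_n^i$ either converges in $\R^2$ or satisfies $|x_n^i|\to\infty$. Let $S$ be the set of the finite limits.

Fix $r\le r_*$ so that the discs $D_{2r}(x_n^i)$ are disjoint. Let $E_n$ be the union of those $D_r(x_n^i)$ for which $|x_n^i|\to\infty$. Then $(ii)$ is clear, and $(i)$ follows from $A_n=e^{\eta_n+2w_n}$ and (\ref{gauss}).

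On $\partial E_n$ we have $A_n\le C\eps_n^2e^{-c|x|^2}=o(\eps_n^2)$. Proposition \ref{quant} gives $\dist(\int_{E_n}A_n,8\pi\Z)=o(\eps_n^2)$. Since the total mass is $8\pi k$, we obtain (\ref{Q}).\qed

\begin{lemma}\label{limit}
We have $A_n\rightharpoonup\mu$ locally in $\R^2$, and $w_n\to w$ in $L^1_{loc}$, where $w$ solves (\ref{frozen}). Moreover, $\eps_n^{-2}A_n\to\hat A$ in $C^1_{loc}(\R^2\setminus S)$, where
\begin{equation}\label{hatA}
\ln\hat A=-\tfrac14|x|^2+U[\mu]+{\rm const}.
\end{equation}
If $S\neq\emptyset$, then $\eps_n\to0$ and $\mu=8\pi\sum_{q\in S}\delta_q$. In that case, for each $q\in S$ there are points $q_n\to q$ such that, in a fixed neighbourhood of $q$,
\begin{equation}\label{bubble}
C^{-1}\le\eps_n^{-2}\,(\eps_n+|x-q_n|)^4A_n(x)\le C.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By Lemmas \ref{basic} and \ref{split} and elliptic estimates, we may assume that $A_n\rightharpoonup\mu$, that $\chi_n\to\chi$ in $C^1_{loc}(\R^2)$, and that $w_n\to w$ in $L^1_{loc}(\R^2)\cap C^1_{loc}(\R^2\setminus S)$. Outside a neighbourhood of $S$, the measure $\mu$ has a density bounded by $Ce^{-c|x|^2}$. Also $f(w)\in L^1(\R^2)$ by Fatou's lemma, and $-\Delta w+f(w)=\frac12\mu$.

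By (\ref{green}), the part of $A_n$ and of $f(w_n)$ lying outside $D_R$ contributes $O(1/R)$ to $\nabla w_n$ and $\nabla\chi_n$ on any fixed bounded set. Letting $n\to\infty$ and then $R\to\infty$, we get
$$\nabla w=\nabla\Gamma*\big(\tfrac12\mu-f(w)\big),\qquad\nabla\chi=2(1-a)\,\nabla\Gamma*f(w).$$
In particular $w$ is Lipschitz near infinity. As $f(w)\in L^1$, it follows that $w\to0$ at infinity, so $w$ solves (\ref{frozen}). The two formulas also show that $\chi+2w-U[\mu]$ is constant. Since $\eps_n^{-2}A_n=e^{\psi_n+\chi_n+2w_n}$, this proves (\ref{hatA}).

Let $q\in S$, and let $D$ be a disc centred at $q$ whose closure contains no other point of $S$. Put $V_n=\exp(\Gamma*(B_n{\bf1}_D))$ and $v_n=\ln(A_n/V_n)$. Then $-\Delta v_n=V_ne^{v_n}$ in $D$. The hypotheses of Theorem \ref{BML} hold, by Lemma \ref{split} and the convergence of $\eps_n^{-2}A_n$ on $\partial D$. Evaluating its conclusion at a fixed point $x\ne q$ shows that $\rho_n$ is comparable to $\eps_n$. The remaining assertions follow.\qed

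\subsection{Concentration at the peak}

\begin{proposition}\label{top}
If $S\ne\emptyset$, then $S=\{0\}$, and $\eps_n^{-2}(\mathcal M_n-8\pi)$ converges to a negative number.
\end{proposition}

\noindent{\bf Proof.} {\it Step 1: Pohozaev identities.} Let $q\in S$. Choose $s>0$ so that (\ref{bubble}) holds in $D_{4s}(q)$, and put $D=D_s(q)$. For $x\in D_{2s}(q)$ write $\rho=\eps_n+|x-q_n|$. By (\ref{gauss}) and (\ref{bubble}),
\begin{equation}\label{Bsmall}
B_n=e^{\eta_n/2}A_n^{-1/2}\le C\rho^2.
\end{equation}
Splitting the integral in Lemma \ref{basic}$(i)$ at $|x-y|=\rho/2$ gives $|\nabla w_n|\le C/\rho$. So $\nabla B_n=-B_n\nabla w_n$ is bounded in $D_{2s}(q)$. Define
$$\kappa_n=\ln(\eps_n^{-2}A_n)-\Gamma*(A_n{\bf1}_{D_{2s}(q)}),\qquad\kappa=\ln\hat A+4\ln|x-q|.$$
In $D_{2s}(q)$ we have $\Delta\kappa_n=-B_n$, and $\kappa_n\to\kappa$ locally uniformly away from $q$. By Schauder estimates, $\kappa_n$ is bounded in $C^{2,1/2}(\overline D)$ and converges to $\kappa$ in $C^2(\overline D)$.

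Since $A_n\le C\eps_n^2$ in $D_{2s}(q)\setminus D$, we have in $D$
$$\partial\ln A_n(z)=\partial\kappa_n(z)-\frac1{4\pi}\int_D\frac{A_n(z')}{z-z'}+O(\eps_n^2).$$
All integrals over $D$ are taken with respect to area. Let $X$ be a polynomial in $z$, and let $\bf n$ be the outer unit normal of $D$, viewed as a complex number. We integrate $\partial(A_nX)$ over $D$ and symmetrize the double integral. This gives
\begin{equation}\label{poh}
\begin{split}
\frac12\int_{\partial D}A_nX\,\bar{\bf n}={}&\int_DA_n\,(X'+X\partial\kappa_n)\\
&-\frac1{8\pi}\int_D\!\int_D\frac{X(z)-X(z')}{z-z'}A_n(z)A_n(z')+O\Big(\eps_n^2\int_DA_n|X|\Big).
\end{split}
\end{equation}
Taking $X=1$ and letting $n\to\infty$, we obtain $\nabla\kappa(q)=0$.\smallskip

\noindent{\it Step 2: $S=\{0\}$.} Choose $q\in S$ of largest norm, and suppose that $t=|q|>0$. With $e=q/t$ we have $\mu(H_t)=0$. Lemma \ref{comp}$(ii)$, (\ref{refl}) and (\ref{hatA}) give
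$$\kappa-\kappa^t\le-t\,(x\cdot e-t)\quad\text{in $H_t$, near }q.$$
Hence $\partial_e\kappa(q)\le-t/2$, which contradicts Step 1.

So $S=\{0\}$ and $\mu=8\pi\delta_0$. Consequently $w$, $\hat A$ and $\kappa$ are radial. Moreover $\Delta\kappa=-e^{-w}$ in $\R^2$, so $\kappa'(r)<0$ for $r>0$.\smallskip

\noindent{\it Step 3: the mass in $D$.} Let $m_n=\int_DA_n$, so that $m_n\to8\pi$. Let $b_n$ be the barycentre of $A_n{\bf1}_D$, and put $\xi=z-b_n$. By (\ref{bubble}), $|b_n-q_n|\le C\eps_n$. Hence (\ref{bubble}) and (\ref{Bsmall}) also hold with $b_n$ in place of $q_n$, and
$$
\int_DA_n\xi=0,\quad\int_DA_n|\xi|\le C\eps_n,\quad\int_DA_n|\xi|^2\le C\eps_n^2|\ln\eps_n|,\quad\int_DA_n|\xi|^3\le C\eps_n^2.
$$
The choice $X=\xi^3$ in (\ref{poh}) gives $(3-\frac{m_n}{4\pi})\int_DA_n\xi^2=O(\eps_n^2)$. Thus
\begin{equation}\label{M2}
\int_DA_n\xi^2=O(\eps_n^2).
\end{equation}
The choice $X=\xi$ gives
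\begin{equation}\label{poh1}
\frac{m_n}{8\pi}(8\pi-m_n)=\pi s^2\hat A(s)\,\eps_n^2-\int_DA_n\,\xi\,\partial\kappa_n+o(\eps_n^2).
\end{equation}

To evaluate the last integral, we expand
$$\partial\kappa_n(z)=\partial\kappa_n(b_n)+\xi\,\partial^2\kappa_n(b_n)-\tfrac14\bar\xi\,B_n(b_n)+R_n(z),\qquad|R_n|\le C|\xi|^{3/2}.$$
The first term contributes $0$. The second contributes $o(\eps_n^2)$ by (\ref{M2}), because $\kappa$ is radial and so $\partial^2\kappa_n(b_n)\to\partial^2\kappa(0)=0$. The third contributes $O(\eps_n^4|\ln\eps_n|)$ by (\ref{Bsmall}). Finally, $R_n\to\partial\kappa$ pointwise, and $\eps_n^{-2}A_n|\xi R_n|\le C|\xi|^{-3/2}$ is uniformly integrable. Therefore (\ref{poh1}) yields
\begin{equation}\label{inner}
\lim_{n\to\infty}\frac{8\pi-m_n}{\eps_n^2}=\pi s^2\hat A(s)-\frac12\int_D\hat A\,|x|\,\kappa'(|x|)\ge\pi s^2\hat A(s).
\end{equation}

\noindent{\it Step 4: the mass outside $D$.} We use Lemma \ref{split}$(i)$, dominated convergence, and the fact that $\kappa$ is strictly decreasing:
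$$
\lim_{n\to\infty}\frac{\mathcal M_n-m_n}{\eps_n^2}=\int_{|x|>s}\frac{e^{\kappa}}{|x|^4}<\frac{\pi e^{\kappa(s)}}{s^2}=\pi s^2\hat A(s).
$$
Subtracting (\ref{inner}) completes the proof.\qed

\section{Nonexistence}\label{s6}

\noindent{\bf Proof of Theorem \ref{gen}.} If the theorem is false, there is a sequence of solutions satisfying (\ref{seq}), and the results of Section 5 apply. We may assume that $\eps_n\to\eps\ge0$. We show that (\ref{Q}) fails in each of the three possible cases.\smallskip

\noindent{\it Case 1: $S=\emptyset$ and $\eps>0$.} By Lemmas \ref{split} and \ref{limit}, the function $A=\eps^2\hat A$ satisfies the hypotheses of Proposition \ref{plane}. By dominated convergence, $\mathcal M_n\to\int_{\R^2}A\in(0,8\pi)$. This contradicts (\ref{Q}).\smallskip

\noindent{\it Case 2: $S=\emptyset$ and $\eps=0$.} Now $\mathcal M_n\to0$, while $\eps_n^{-2}\mathcal M_n\to\int_{\R^2}\hat A>0$. This contradicts (\ref{Q}).\smallskip

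\noindent{\it Case 3: $S\ne\emptyset$.} Then $\eps_n\to0$, and Proposition \ref{top} contradicts (\ref{Q}).\qed

\noindent{\bf Proof of Theorem \ref{main}.} $(i)$ Write $\T=\R^2/\Lambda$, and let $\Psi(y)=-\pi\dist(y,\Lambda)^2$. The function $\Psi+\pi|y|^2$ is a supremum of affine functions, hence convex. So
$$\nu=1+\frac1{4\pi}\Delta\Psi$$
is a nonnegative measure on $\T$, and its total mass is one. It is carried by the boundary of the Voronoi cell of $\Lambda$. Since $\Psi_\nu-\Psi$ is constant, $\nu$ is focusing.

Choose a compact set $F\subset\T\setminus\{0\}$ whose interior contains $\operatorname{supp}\nu$. Let $\mathcal U$ be given by Theorem \ref{gen}; we may take it open. Consider the set of those $\bf p$ for which every $p_j$ is interior to $F$ and $\frac1N\sum_j\delta_{p_j}\in\mathcal U$. This set is open in $\T^N$. It is nonempty for all large $N$, because $\nu$ is a limit of empirical measures of $N$ points of its support. Theorem \ref{gen} gives $(i)$.

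$(ii)$ Let $\Lambda'\supset\Lambda$ be a lattice in which $\Lambda$ has index $N$. Consider (\ref{E}) with one vortex on the torus $\R^2/L\Lambda'$, whose area is $|\Omega|/N$. The corresponding value of (\ref{lam}) is $8\pi k/N\in(0,4\pi)$. By Theorem \ref{known} there is a solution. It lifts to a solution of $(E_{8\pi k,\bf p})$, where $\bf p$ lists the points of $\Lambda'/\Lambda$.\qed

Corollary \ref{cor} follows at once from Theorem \ref{known} and Theorem \ref{main}$(i)$.\medskip

\noindent{\bf Proof of Theorem \ref{square}.} After a translation, the disc is centred at $p=(\frac12,\frac12)$. Let $K_t$ be the heat kernel of $\R/\Z$. It is positive, even, and strictly decreasing on $[0,\frac12]$. Since
$$G_\T(y)=\int_0^\infty\big(K_t(y_1)K_t(y_2)-1\big)\,dt,$$
the function $G_\T$ attains its minimum only at $p$. So $\Psi_{\delta_p}$ attains its maximum only at $0$. It is invariant under a quarter turn about $0$, so its Hessian there is isotropic. Hence $\delta_p$ is focusing.

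Apply Theorem \ref{gen} with $\nu=\delta_p$ and $F=\overline{D_{1/4}(p)}$. If $\rho\le\frac14$ is small enough, every probability measure carried by $D_\rho(p)$ belongs to $\mathcal U$. This proves the theorem.\qed

\end{document}
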